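\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\G}{\mathsf G}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\mathsf e}
\newcommand{\jj}{\mathsf j}
\newcommand{\RR}{\mathsf R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Global control for quasi-linear NLS]{Global exact controllability in arbitrarily small time for quasi-linear Hamiltonian Schr\"odinger equations on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

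\begin{abstract}
We show that a class of quasi-linear Hamiltonian Schr\"odinger equations on the circle, containing the superfluid film equation, is exactly controllable between any two states of $H^s$, $s\ge3$, in any positive time and from any nonempty open set. No smallness is assumed. The controlled solution passes through states of very large amplitude, where the quasi-linear term makes the dispersion arbitrarily fast.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We study the controllability, for data of arbitrary size, of the quasi-linear Schr\"odinger equation
\begin{equation}\label{NLS}
\ii u_t+u_{xx}+g_1'(|u|^2)\,\partial_x^2\big(g_1(|u|^2)\big)u+g_2(|u|^2)u=f,\qquad x\in\T:=\R/2\pi\mathbb Z.
\end{equation}
Here $f$ is the control, and $g_1\neq0$ and $g_2$ are real polynomials vanishing at the origin. We impose no sign condition and require only
\begin{equation}\label{deg}
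\deg g_2\le\max\{1,\,2\deg g_1-2\}.
\end{equation}
In particular a focusing or defocusing cubic term is allowed for every $g_1$. Throughout the paper $s\ge3$ is an integer or $s=\infty$, and $H^\infty:=\bigcap_kH^k$. Our main theorem reads as follows.

\begin{theorem}{\bf (Global Exact Controllability).}\label{main}
Assume \eqref{deg}. Let $T>0$ and let $\omega\subset\T$ be open and nonempty. For all $u_{in},u_{end}\in H^s(\T)$ there is $f\in C([0,T];H^{s-2}(\T))$, supported in $[0,T]\times\omega$, such that \eqref{NLS} has a unique solution $u\in C([0,T];H^s(\T))$ with $u(0)=u_{in}$, and this solution satisfies $u(T)=u_{end}$. If $s=\infty$, then $u$ and $f$ are smooth on $[0,T]\times\T$.
\end{theorem}

Controllability of \eqref{NLS} was proved near zero by Baldi-Haus-Montalto \cite{BHM} on the circle, for general Hamiltonian nonlinearities, and by Iandoli-Niu \cite{IN} on $\T^d$, $d\ge2$, under the geometric control condition. We know of no earlier result for large data when $g_1\ne0$, even in large time. Theorem \ref{main} removes the smallness assumption on the circle and keeps the time arbitrary. It does not cover higher dimensions or the polynomials $g_2$ excluded by \eqref{deg}. For finite $s$ our control has two derivatives fewer than the state, whereas in \cite{BHM,IN} it has as many.

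The case $g_1(\rho)=\alpha\rho$, $g_2(\rho)=\gamma\rho$ is the superfluid film equation of Kurihara \cite{Ku}. It satisfies \eqref{deg} for all $\alpha\neq0$ and $\gamma\in\R$. For other physical models and for the local Cauchy theory we refer to \cite{CJS}.

The linear theory goes back to Jaffard \cite{Ja} and Lebeau \cite{Le}; see the survey \cite{La2}. For semi-linear equations, large data were treated by Dehman-G\'erard-Lebeau \cite{DGL}, Laurent \cite{La} and Loyola \cite{Lo}. These works first stabilize the solution, so their control time depends on the data. Results in arbitrary time have been obtained by Zhang-Li \cite{ZL} for Lipschitz and logarithmic nonlinearities, and by Nersesyan \cite{Ne} for semi-linear equations with bilinear controls.

Our proof depends on the quasi-linear term. Where $|u|^2=R$, high frequencies see the dispersion relation $\Lambda\xi^2$ with
\[
\Lambda=\big(1+2Rg_1'(R)^2\big)^{1/2},
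\]
so the natural time scale $1/\Lambda$ tends to zero as $R\to\infty$. In the spirit of Coron's return method \cite{Co}, we therefore join $u_{in}$ to $u_{end}$ through a large constant instead of through zero. It is convenient to work on the interval $J:=[-\pi,\pi]$, with no boundary condition.

\begin{definition}
We say that $v\in H^s(J)$ can be \emph{steered} to $v'$ in time $\tau$ if there is $U\in C([0,\tau];H^s(J))$ which solves the equation with $f=0$ in $(0,\tau)\times(-\pi,\pi)$ and satisfies $U(0)=v$, $U(\tau)=v'$.
\end{definition}

Such solutions can be concatenated. When we build them from solutions on $\R$, we may apply a force outside $J$, and we may change the state outside $J$ at any instant. Theorem \ref{main} will be deduced from the following statement.

\begin{theorem}{\bf (Controllability to a Large Constant).}\label{const}
Assume \eqref{deg}, and let $T>0$ and $v\in H^s(J)$. For every sufficiently large $R$, the state $v$ can be steered to the constant $\sqrt R$ in time $T$.
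\end{theorem}

The first step is to place next to $v$ a wide block of density about $R$ and to let it run over $J$. We have no pointwise description of the collision, and none is needed. On the scale of the block, the mass and energy of $v$ tend to zero as $R\to\infty$. Conservation laws, or a modulated energy as in \cite{Br,LZ}, then show that after a time $O(1/\Lambda)$ the rescaled solution is close to a constant in $H^1(J)$. The second step steers it exactly to that constant in a further time $O(1/\Lambda)$. Since the collision may create arbitrarily large higher norms, this requires a local controllability result whose hypothesis involves only the $H^1$ norm.

Both steps use an $H^3$ estimate for large solutions on the line, with constants depending only on the $H^1$ norm. We prove it as a tool. It combines the moving frames of \cite{CSU}, the gauge weights of \cite{BDD,CJS}, modified energies, and the interaction Morawetz identity of Planchon-Vega \cite{PV}. The closest arguments we know are those of Wang-Zhou \cite{WZ} for Schr\"odinger maps and of Ifrim-Tataru \cite{IT} for small solutions of quasi-linear equations. Our linear control follows Littman-Taylor \cite{LT} and Martin-Rosier-Rouchon \cite{MRR}, and it is iterated on shrinking time intervals as in \cite{LR}.

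Section \ref{s2} contains the local theory and Section \ref{s3} the estimate for large solutions. In Section \ref{s4} we prove null controllability under an $H^1$ smallness condition. Theorem \ref{const} is proved in Section \ref{s5} and Theorem \ref{main} in Section \ref{s6}.

\section{Local existence and energy estimates}\label{s2}
Unless otherwise stated $x\in\R$, and $\|\cdot\|$ is the $L^2$ norm. We fix $\chi\in C_c^\infty((-4,4))$ with $0\le\chi\le1$ and $\chi=1$ near $J$.

\subsection{Geometric form of the equation}
We treat \eqref{NLS} and its rescaled version near a large constant at the same time. Both have the form
\begin{equation}\label{Ham}
\ii u_t=\frac{\delta H}{\delta\bar u}+f,\qquad H(u)=\int\big(\G_u(u_x,u_x)+W(u)\big)dx,
\end{equation}
where $\G\ge c|du|^2$ is a smooth metric on $\C$, and $W$ is smooth and real with $W(0)=0$, $dW(0)=0$. The two types are the following.
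\begin{itemize}
\item[(R)] $\G=|du|^2+\frac12\big(dg_1(|u|^2)\big)^2$ and $W=-\int_0^{|u|^2}g_2$. This is \eqref{NLS}.
\item[(T)] With $u=a+\ii b$, we have $\G=\alpha(a)da^2+\beta(a)db^2$ and $W=W(a)$. Here $\alpha(0)=\beta(0)=1$, and $\alpha-1$, $\beta-1$, $W$ are supported in $|a|\le1/4$.
\end{itemize}
For type (T), all constants below depend on the equation only through $c$ and the $C^k$ norms of $\alpha,\beta,W$. For both types, if $u$ is a solution with $f=0$, so is $\bar u(-t)$.

Let $\vartheta_u$ be the positive square root of $\G_u$, viewed as a real-linear map of $\C$. Put $\lambda=\det\vartheta_u$, $q=\vartheta_uu_x$ and $p=\vartheta_uu_t$. In this orthonormal frame the Levi-Civita connection reads $D=\partial_x+\ii A_u(u_x)$, $D_t=\partial_t+\ii A_u(u_t)$, where $A$ is a smooth real one-form. It satisfies
\begin{equation}\label{struct}
D_tq=Dp,\qquad [D_t,D]=\ii\kappa,\qquad \kappa=K(u)\Im(\bar pq),
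\end{equation}
with $K$ smooth and real. The variation of $\int|q|^2$ in a direction $z$ is $-2\Re\int\overline{Dq}\,\vartheta_uz$, and $\vartheta_u$ multiplies areas by $\lambda$. Hence \eqref{Ham} is equivalent to
\begin{equation}\label{geo}
p=\ii\lambda Dq+w(u)-\vartheta_u(\ii f),
\end{equation}
where $w$ is smooth and $w(0)=0$.

Write $q_j=q_j^+=D^jq$ and $q_j^-=\overline{q_j}$. Let $\PP(n,\ell)$ be the span of the monomials
\[
c(u)\,q_{j_1}^\pm\cdots q_{j_n}^\pm,\qquad c\in C^\infty(\C),\quad j_1+\dots+j_n=\ell.
\]
We set $\PP(n,\ell)=0$ for $\ell<0$, and denote by $\PP$ the sum of all these spaces.

\subsection{Energy estimates}
\begin{lemma}\label{lem:y}
Let $u$ be a smooth solution with $f=0$. Then $y_j:=\lambda^{j/2}q_j$ satisfies
\[
D_ty_j=\ii D(\lambda Dy_j)+r_j,
\]
where $r_j$ is a sum of terms $c(u)q_a^\pm q_b$ with $a,b\ge1$ and $a+b=j+1$, of elements of $\PP(n,j+3-n)$ with $n\ge3$, and of elements of $\PP(n,j+1-n)$ with $n\ge1$.
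\end{lemma}
\begin{proof}
By \eqref{struct} and \eqref{geo},
\[
D_tq_j=\ii D^{j+1}(\lambda q_1)+D^{j+1}w+\ii\sum_{a<j}D^a(\kappa q_{j-1-a}).
\]
The weight $\lambda^{j/2}$ absorbs $\ii\lambda q_{j+2}+\ii(j+1)\lambda_xq_{j+1}$ into $\ii D(\lambda Dy_j)$. The remaining quadratic terms with $j+1$ derivatives come from $\lambda_tq_j$ and from $(\partial_x^a\lambda)q_{j+2-a}$ with $2\le a\le j+1$. They are absent when $j=0$, and have the stated form when $j\geq1$.
\end{proof}

If $D_ty=\ii D(\lambda Dy)+r$ and $\Theta$ is a real function, a direct computation gives
\begin{equation}\label{id1}
\partial_t|y|^2+2\partial_x\big(\lambda\Im(\bar yDy)\big)=2\Re(\bar yr)
\end{equation}
and
\begin{equation}\label{id2}
\begin{aligned}
\partial_t\big(\Theta\Im(\bar yDy)\big)+\partial_x\Phi={}&(2\lambda\Theta_x-\lambda_x\Theta)|Dy|^2+\Theta_t\Im(\bar yDy)+\lambda\Theta_{xx}\Re(\bar yDy)\\
&+2\Theta\Im(\bar rDy)-\Theta_x\Im(\bar yr)+\Theta\kappa|y|^2,
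\end{aligned}
\end{equation}
where $\Phi=\Theta\lambda|Dy|^2-\Theta\Im(\bar yD_ty)+\lambda\Theta_x\Re(\bar yDy)$.

\begin{lemma}\label{tame}
Let $u$ be an $H^\infty$ solution on $[0,\tau]$, $\tau\le1$, with $\|u\|_{H^3}+\|f\|_{H^3}\le B$. Then
\begin{equation}\label{tame1}
\sup_t\|u\|_{H^k}\le C_k(B)\big(\|u(0)\|_{H^k}+\sup_t\|f\|_{H^k}\big),\qquad k\ge1.
\end{equation}
If $f=0$, then also
\begin{equation}\label{kato}
\int_0^\tau\|\chi u\|_{H^k}^2dt\le C_k(B)\|u(0)\|_{H^{k-1}}\|u(0)\|_{H^k},\qquad k\ge3.
\end{equation}
\end{lemma}
\begin{proof}
The norm $\|u\|_{H^k}$ is comparable to $\|u\|+\sum_{j<k}\|y_j\|$. Since $q$ and $q_1$ are bounded, the Gagliardo-Nirenberg inequalities give $\|r_j\|\le C\|u\|_{H^{j+1}}$. The force adds to $r_j$ terms of norm at most $C(\|f\|_{H^{j+1}}+\|u\|_{H^{j+1}})$. An integration by parts in \eqref{geo} gives
\begin{equation}\label{L2}
\tfrac d{dt}\|u\|^2\le C\big(\|u\|_{H^1}^2+\|f\|^2\big),
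\end{equation}
with $C$ depending only on $\sup|u|$. Now \eqref{id1} and Gronwall's lemma give \eqref{tame1}.

For \eqref{kato}, integrate \eqref{id2} with $y=y_{k-2}$ and $\Theta=\sqrt\lambda\tanh x$. The first term on the right is $2\lambda^{3/2}|Dy|^2/\cosh^2x$. The functions $\Theta_t$, $\Theta_x$, $\Theta_{xx}$ and $\kappa$ are bounded, so all the other terms are $O(\|u\|_{H^{k-1}}\|u\|_{H^k})$.
\end{proof}

\subsection{Solutions of the Cauchy problem}
\begin{proposition}\label{lwp}
Let $u_0\in H^s$ and $f\in C([0,1];H^\infty)$. Then \eqref{Ham} has a solution in $C([0,\tau];H^s)$ with datum $u_0$, where $\tau>0$ depends only on $\|u_0\|_{H^3}+\sup\|f\|_{H^3}$. If this quantity is small we may take $\tau=1$. On $\R$ or $\T$, two solutions in $L^\infty H^3\cap W^{1,\infty}H^1$ with the same datum and the same force coincide.
\end{proposition}
\begin{proof}
The difference $v$ of two solutions with the same force satisfies $\ii v_t=\mathcal Hv$. Here the real-symmetric operator $\mathcal H$ is an average of the Hessian of $H/2$ along the segment joining them. Hence, for the real scalar product,
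\[
\tfrac d{dt}\langle\mathcal Hv,v\rangle=\langle\mathcal H_tv,v\rangle=O(\|v\|_{H^1}^2),\qquad \tfrac d{dt}\|v\|^2=O(\|v\|_{H^1}^2).
\]
For large $C$, the quantity $\langle\mathcal Hv,v\rangle+C\|v\|^2$ is comparable to $\|v\|_{H^1}^2$. This gives uniqueness and Lipschitz dependence on the datum in $H^1$.

For $u_0\in H^\infty$, replace $\ii\lambda Dq$ in \eqref{geo} by $(\ii+\varepsilon)\lambda Dq$. The system becomes parabolic and has local smooth solutions \cite[Chapter 15]{Ta}. Lemma \ref{lem:y} holds with $\ii+\varepsilon$ in place of $\ii$, and the new term is dissipative. Thus the differential inequalities behind \eqref{tame1} hold uniformly in $\varepsilon$. For $k=3$ they give the existence time, and we let $\varepsilon\to0$.

For finite $s$, approximate $u_0$ by $H^\infty$ data. The solutions are bounded in $L^\infty H^s$ and converge in $C([0,\tau];H^{s-1})$. The limit is weakly continuous in $H^s$ and satisfies $\|y_{s-1}(t)\|^2\le\|y_{s-1}(0)\|^2+Ct$, so it is strongly continuous at $t=0$. Uniqueness and time reversal give continuity at all times.
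\end{proof}

By the same approximation, Lemma \ref{tame} for $k\le s$ and Proposition \ref{global} below extend to $H^s$ solutions.

\section{A priori estimates for large solutions}\label{s3}
This section is devoted to the following estimate.

\begin{proposition}\label{global}
Let $u$ be an $H^\infty$ solution of \eqref{Ham} on $[0,\tau]$, $\tau\le1$, with $f=0$ and $\sup_t\|u\|_{H^1}\le E$. Put $B=1+\|u(0)\|_{H^3}$. Then, for all $\ell\ge1$,
\[
\sup_t\|u\|_{H^3}\le C(E)B,\qquad \int_0^\tau\|u\|_{H^3(-\ell,\ell)}^2dt\le C(E)\,\ell\,B^{39/20}.
\]
In particular, a solution persists as long as its $H^1$ norm stays bounded.
\end{proposition}

The proof is postponed to the end of the section. Constants may depend on $E$.

\subsection{Orders and symbols}
Let $N=1+\|q_2\|^{1/2}$. Since $\|q\|\le C$, interpolation gives $\|q_1\|\le CN$, $\|q\|_\infty\le CN^{1/2}$ and $\|q_1\|_\infty\le CN^{3/2}$. Also $N^2\asymp1+\|u\|_{H^3}$.

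We call $\ell+\frac n2-1$ the \emph{order} of a monomial of $\PP(n,\ell)$. Let $\OO^\mu$ be the span of the monomials with $n\ge2$ and order at most $\mu$. Suppose that $P$ has order $\mu$, with $n\ge2$ and $\ell\le4$. If $P$ involves only $q_0,q_1,q_2$, putting two factors in $L^2$ and the others in $L^\infty$ gives $\int|P|\le CN^\mu$. Integration by parts removes $q_3$ and $q_4$, so in all cases
\begin{equation}\label{size}
\Big|\int P\Big|\le CN^\mu.
\end{equation}

A monomial has \emph{type} $(a,b)$ if it has $a$ unconjugated and $b$ conjugated factors. Its \emph{symbol} is obtained by replacing the $i$-th unconjugated factor $q_j$ with $X_i^j$ and the $i$-th conjugated factor $\bar q_j$ with $Y_i^j$, and then symmetrizing in $X$ and in $Y$. Put
\[
\Sigma=\sum X_i+\sum Y_i,\qquad \Omega=\sum X_i^2-\sum Y_i^2.
\]
On $\PP(n,\ell)$, the operator $\partial_x$ multiplies the symbol by $\Sigma$, up to an error in $\PP(n+1,\ell)$. By Lemma \ref{lem:y}, $\partial_t$ multiplies it by $\ii\lambda\Omega$, up to an error in
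\[
\sum_{i\ge1}\PP(n+i,\ell+2-i)+\sum_{i\ge0}\PP(n+i,\ell-i).
\]

\subsection{Almost conserved densities}
Set
\[
Q_{2j}=|q_j|^2,\quad Q_{2j+1}=\Im(\bar q_jq_{j+1}),\quad F_{2j}=2Q_{2j+1},\quad F_{2j+1}=2Q_{2j+2}-\tfrac12\partial_x^2Q_{2j}.
\]

\begin{lemma}\label{dens}
For $0\le k\le4$ there are real $\e_k,\jj_k,\RR_k\in\PP$ such that $\partial_t\e_k+\partial_x\jj_k=\RR_k$ and
\begin{gather*}
\e_k\in\lambda^{k/2}Q_k+\PP(3,k-1),\qquad \jj_k\in\lambda^{k/2+1}F_k+\PP(3,k)+\OO^k,\\
\RR_k\in\PP(4,k)+\PP(5,k-1)+\OO^k.
\end{gather*}
For $k\le3$, the polynomials $\e_k$ and $\RR_k$ involve only $q_0,q_1,q_2$.
\end{lemma}
\begin{proof}
Take $y=y_j$. Use \eqref{id1} if $k=2j$, and \eqref{id2} with $\Theta=\sqrt\lambda$ if $k=2j+1$. In the second case the coefficient of $|Dy|^2$ vanishes. We obtain an identity of the required form, except for a term of $\PP(3,k+1)$ on the right.

This term is the real part of a sum of monomials $c(u)q_aq_b\bar q_d$ with $a,b\ge1$. For the contributions of $r_j$ this follows from Lemma \ref{lem:y}. For the others, write $\Theta_x=2\Re(\mu(u)q)$, so that $\Theta_t=2\Re(\mu(u)p)$. The leading part of $\Theta_t\Im(\bar yDy)+\lambda\Theta_{xx}\Re(\bar yDy)$ is then that of $2\lambda\Re(\mu q_1\bar yDy)$, which has the stated form.

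For type $(2,1)$ we have $\Omega=-2X_1X_2+\Sigma\,(X_1+X_2-Y_1)$. Hence $cq_aq_b\bar q_d$ equals
\[
\partial_t\Big(\frac{\ii c}{2\lambda}\,q_{a-1}q_{b-1}\bar q_d\Big)
\]
modulo $\partial_x\PP(3,k)$ and terms allowed in $\RR_k$. We move these derivatives to the left-hand side. Finally, one integration by parts removes $q_3$ from $\RR_3$.
\end{proof}

\subsection{Null forms}
Define
\[
\nu_1=\partial_x(q\bar q_1)=q\bar q_2+|q_1|^2,\qquad \nu_2=qq_2-q_1^2,\qquad \M=\|\nu_1\|^2+\|\nu_2\|^2.
\]
We call $\nu_1$, $\nu_2$ and their conjugates \emph{null forms}. The symbols of $\nu_1$ and $\nu_2$ are $Y_1(X_1+Y_1)$ and $\frac12(X_1-X_2)^2$.

\begin{lemma}\label{quintic}
If $P\in\PP(5,3)+\OO^4$, then $|\int P|\le C\sqrt\M\,N^2+CN^4$.
\end{lemma}
\begin{proof}
Elements of $\PP(3,1)$ have $L^2$ norm $O(N^2)$. By \eqref{size} it is enough to show that every monomial of $\PP(5,3)$ vanishes modulo $\partial_x\PP$, $\OO^4$, and products of a null form with an element of $\PP(3,1)$. Modulo these terms we may treat the coefficient as a constant and remove $q_3$. We may also use the following relations and their conjugates:
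\[
qq_2\equiv q_1^2,\qquad q\bar q_2\equiv-|q_1|^2,\qquad q_1(q\bar q_1+\bar qq_1)=q\bar\nu_1-\bar q\nu_2\equiv0.
\]
The first two turn any monomial into one with three factors $q_1^\pm$. The third moves a derivative between an unconjugated and a conjugated factor, changing the sign.

Thus all monomials of type $(a,b)$ without $q_3$ are congruent to $(-1)^i\Pi$, where $i$ is the number of derivatives on conjugated factors and $\Pi$ is a fixed class. The $x$-derivative of a monomial with two factors $q_1^\pm$ and three factors $q^\pm$ is therefore congruent to $\pm(a-b)\Pi$. Since $a+b=5$ is odd, $\Pi\equiv0$.
\end{proof}

Write $P\simeq P'$ if $P-P'-\partial_tP''\in\partial_x\PP+\PP(5,3)+\OO^4$ for some $P''\in\PP(4,2)$. An element of $\PP(4,4)$ is $\simeq0$ whenever its symbol lies in the ideal generated by $\Sigma$ and $\Omega$.

\begin{lemma}\label{quartic}
For every smooth $c$ we have $c(u)|\nu_2|^2\simeq2c(u)(\Re\nu_1)^2$. Moreover, $\e_4$ can be chosen so that $\RR_4$ is equivalent to a sum of terms $c(u)\nu\nu'$, with $\nu$ and $\nu'$ null forms.
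\end{lemma}
\begin{proof}
\emph{Type $(2,2)$.} On $\Sigma=0$ put $a=X_1+Y_1$ and $b=X_1+Y_2$, so that $\Omega=2ab$. The symbol of $|\nu_2|^2$ is $\frac14(a^2-b^2)^2$. Since $2\Re\nu_1=\partial_x^2|q|^2$, that of $2(\Re\nu_1)^2$ is $\frac14(a^4+b^4)$. The difference is a multiple of $ab$, which proves the first claim.

For equations of type (R), average the identity $\partial_t\e_4+\partial_x\jj_4=\RR_4$ over the rotations $u\mapsto e^{\ii\theta}u$. For type (T), all coefficients already depend only on $\Re u$. Let $P^*[u]=P[\bar u]$. This operation commutes with $\partial_x$ and anticommutes with $\partial_t$. We may therefore replace $\e_4$, $\jj_4$, $\RR_4$ by $\frac12(\e_4+\e_4^*)$, $\frac12(\jj_4-\jj_4^*)$, $\frac12(\RR_4-\RR_4^*)$.

Consider the component of $\RR_4$ in $\PP(4,4)$ of type $(2,2)$. Its coefficients depend only on $|u|$, respectively $\Re u$, so its symbol satisfies $P(Y,X)=-P(X,Y)$. As $P$ has even degree, $P(X,-X)=0$. On $\Sigma=0$ it thus vanishes for $a=0$, and by symmetry for $b=0$. It is divisible by $ab$, and this component is $\simeq0$.

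\emph{Type $(3,1)$.} Let $S_i$ be the elementary symmetric polynomials in $X$. On $\Sigma=0$ we have $Y_1=-S_1$ and $\Omega=-2S_2$. Modulo $S_2$, symmetric quartics are spanned by $S_1^4$ and $S_1S_3$. Up to nonzero factors, the symbols of $\nu_2\bar\nu_1$ and $\nu_2\nu_1$ are
\begin{align*}
\sum_{\rm cyc}X_1(X_2-X_3)^2(X_2+X_3)&\equiv-3S_1S_3,\\
S_1\sum_{\rm cyc}(X_2-X_3)^2(X_2+X_3)&\equiv2S_1^4+9S_1S_3,
\end{align*}
and these span the same space.

\emph{Type $(4,0)$.} The ideal is generated by $S_1$ and $S_2$, so only $S_4$ survives. The symbol of $\nu_2^2$ is a nonzero multiple of $S_2^2-3S_1S_3+12S_4$.

The remaining types follow by conjugation.
\end{proof}

\subsection{Interaction Morawetz estimate}
\begin{proof}[Proof of Proposition \ref{global}]
Let
\[
I_0=\iint_{x>x'}\big(\e_3(x)\e_0(x')+\e_1(x)\e_2(x')\big)\,dx\,dx'.
\]
For $k\le3$ we have $\|\e_k\|_{L^1}\le CN^k$ and $\|\RR_k\|_{L^1}\le CN^{k+1}$. Hence $|I_0|\le CN^3$ and
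\[
\frac{dI_0}{dt}=\int(\jj_3\e_0-\e_3\jj_0+\jj_1\e_2-\e_1\jj_2)\,dx+O(N^4).
\]
Modulo $\partial_x\PP+\PP(5,3)+\OO^4$, the integrand is
\[
\lambda^{5/2}\big(2|q|^2|q_2|^2+2|q_1|^4-4Q_1Q_3+\partial_xQ_0\,\partial_xQ_2\big)=2\lambda^{5/2}|\nu_1|^2.
\]
By Lemma \ref{quartic}, $\lambda^{5/2}\big(\frac12|\nu_2|^2-(\Re\nu_1)^2\big)\simeq0$. We add to $I_0$ the integral of the corresponding real element of $\PP(4,2)$ and use Lemma \ref{quintic}. This gives a functional $I$ with
\[
|I|\le CN^3,\qquad \frac{dI}{dt}\ge c\M-CN^4.
\]
The same two lemmas give a real $P\in\PP(4,2)$ such that
\[
\frac d{dt}\int(\e_4-P)\le C\M+CN^4,\qquad \int(\e_4-P)=\int\lambda^2|q_2|^2+O(N^{7/2}).
\]
For $C_1$ large and then $C_2$ large, $\mathcal F=\int(\e_4-P)-C_1I+C_2$ is comparable to $N^4$ and satisfies $\mathcal F'+\M\le C\mathcal F$. Therefore
\begin{equation}\label{NM}
\sup_tN^4+\int_0^\tau\M\,dt\le CB^2.
\end{equation}
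This proves the first estimate.

For the second, let $\Psi=\ell\tanh(x/\ell)$. By Lemma \ref{dens} and integration by parts,
\[
\frac d{dt}\int\Psi\e_3=2\int\Psi'\lambda^{5/2}|q_2|^2+\int\Psi\RR_3+O(N^{7/2}).
\]
Every monomial of $\PP(4,3)$ has an undifferentiated factor, so $\|\RR_3\|_{L^1}\le C(1+\|q\|_\infty)N^{7/2}$. Moreover,
\[
\|q\|_\infty^2\le C\big\||q|^2\big\|_{L^1}^{3/5}\big\|\partial_x^2|q|^2\big\|^{2/5}\le C\M^{1/5}.
\]
Thus \eqref{NM} gives $\int_0^\tau\|q\|_\infty dt\le CB^{1/5}$, and
\[
\int_0^\tau\!\!\int_{-\ell}^{\ell}|q_2|^2\,dx\,dt\le C\ell B^{7/4+1/5}=C\ell B^{39/20}.
\]
Finally $\|u\|_{H^3(-\ell,\ell)}\le C\|q_2\|_{L^2(-\ell,\ell)}+CN^{3/2}$, which concludes the proof.
\end{proof}

\section{Null controllability for small energy}\label{s4}
In this section the equation is of type (T). We prove the following result, in which neither the threshold nor the time depends on the higher norms of the datum.

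\begin{proposition}\label{null}
There is $\varepsilon_0>0$ such that every $v\in H^s(J)$ with $\|v\|_{H^1(J)}\le\varepsilon_0$ can be steered to $0$ in time $6$, by a solution satisfying $|u|\le1/8$.
\end{proposition}

The proof is given after two lemmas.

\subsection{Reduction of the higher norms}
\begin{lemma}\label{smooth}
Let $\|v\|_{H^1(J)}\le\varepsilon$, with $\varepsilon$ small. In time at most $2$, $v$ can be steered to some $v_0\in H^s(\R)$ supported in $[-4,4]$ with $\|v_0\|_{H^3}\le C\varepsilon^{1/4}$. Along the way $\|u\|_{H^1(J)}\le C\varepsilon$.
\end{lemma}
\begin{proof}
Extend $v$ to $H^s(\R)$ with $H^1$ norm $O(\varepsilon)$. Choose $C_0$ so that the density of $\mathcal L(u)=H(u)+C_0\|u\|^2$ is comparable to $|u|^2+|u_x|^2$. By conservation of $H$ and \eqref{L2}, solutions with $f=0$ satisfy $\mathcal L'\le C\mathcal L$ as long as $\|u\|_{H^1}\le1$. Small $H^1$ data therefore give solutions on $[0,1]$, to which Proposition \ref{global} applies with $E=1$.

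Suppose that $B=1+\|v\|_{H^3}$ exceeds a large constant $B_*$, and put $\ell=B^{1/100}$. By Proposition \ref{global} there is a time $t\le1/\ell$ at which
\[
\|u(t)\|_{H^3(-2\ell,2\ell)}^2\le C\ell^2B^{39/20}=CB^{197/100}.
\]
Each of the intervals $\pm[\ell,2\ell]$ contains a unit interval carrying at most a fraction $C/\ell$ of $\mathcal L(u(t))$. Multiply $u(t)$ by a cutoff which equals $1$ between these two unit intervals and $0$ beyond them. The new state $v'$ agrees with $u(t)$ on $J$, and for $B_*$ large it satisfies
\[
\mathcal L(v')\le(1+C/\ell)\mathcal L(v),\qquad 1+\|v'\|_{H^3}\le B/2.
\]
Repeat this step until $B\le B_*$. Since $B$ is at least halved each time, the sum of the numbers $1/\ell$ is at most $CB_*^{-1/100}\le1$. So the total time is at most $1$, and $\mathcal L$ grows by a bounded factor.

We have reached a state with $H^1$ norm $O(\varepsilon)$ and $H^3$ norm at most $B_*$, hence with $H^2$ norm $O(\varepsilon^{1/2})$. Let it evolve. By Proposition \ref{global} and \eqref{kato}, at some time $t\le1$ the function $v_0=\chi u(t)$ satisfies $\|v_0\|_{H^3}^2\le C\varepsilon^{1/2}$.
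\end{proof}

\subsection{The linearized equation}
The linearization of \eqref{Ham} at $0$ is
\begin{equation}\label{lin}
\ii y_t+y_{xx}+\gamma\Re y=f,\qquad \gamma=-W''(0)/2.
\end{equation}

\begin{lemma}\label{linear}
Let $0<\tau\le1$, and let $v\in H^s(\R)$ be supported in $[-4,4]$. There is $f\in C([0,\tau];H^\infty)$, vanishing on $J$, such that the solution of \eqref{lin} with $y(0)=v$ satisfies $y(\tau)=0$ on $J$ and
\[
\sup_t\big(\|y\|_{H^k}+\|f\|_{H^k}\big)\le C_ke^{C/\tau^2}\|v\|_{H^k},\qquad 0\le k\le s.
\]
\end{lemma}
\begin{proof}
Let $y^0$ be the solution with datum $v$ and $f=0$. On $(\Re y,\Im y)$ the flow is the Fourier multiplier $e^{tM(\xi)}$, with
\[
M(\xi)=\begin{pmatrix}0&\xi^2\\ \gamma-\xi^2&0\end{pmatrix}.
\]
For complex $\xi$ with $|\xi|\ge\xi_0$ we have $e^{tM}=e^{\ii t\varpi}\Pi_++e^{-\ii t\varpi}\Pi_-$. Here $\varpi=\xi^2(1-\gamma\xi^{-2})^{1/2}=\xi^2+O(1)$, and the projections $\Pi_\pm$ are holomorphic and bounded. In particular the flow is bounded on every $H^k$ for $0\le t\le1$.

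In the integral defining its kernel, deform the half-lines $\pm[\xi_0,\infty)$ to $\pm(\xi_0+e^{\ii\pi/4}\R_+)$ in the first term, and to the conjugate rays in the second. At distance $r$ along these rays, the exponentials $e^{\pm\ii t\varpi}$ are $O(e^{-\tau r^2/4})$ for all complex $t$ within $\tau/8$ of $[\tau/2,\tau]$. So the kernel is holomorphic in these $t$, entire in $x$, and $O(e^{C/\tau})$ for bounded $x$. By Cauchy's estimates,
\[
|\partial_t^j\partial_x^iy^0(t,0)|\le e^{C/\tau}(C/\tau)^jj!\,\|v\|,\qquad t\in[\tau/2,\tau],\quad i=0,1.
\]

Choose a real $\eta$ with $\eta=0$ for $t\le\tau/2$, $\eta=1$ for $t\ge3\tau/4$, and $|\eta^{(j)}|\le C(C/\tau)^jj!^{3/2}$. The homogeneous equation reads $y_{xx}=\mathcal Ay$, where $\mathcal Ay=-\ii y_t-\gamma\Re y$. Set
\[
y^1(t,x)=\sum_{j\ge0}\ \sum_{i=0,1}\frac{x^{2j+i}}{(2j+i)!}\,\mathcal A^j\big[\eta(t)\,\partial_x^iy^0(t,0)\big].
\]
For complex $|x|\le5$ the series is dominated by
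\[
e^{C/\tau}\|v\|\sum_j(C/\tau)^jj!^{-1/2}\le e^{C'/\tau^2}\|v\|.
\]
Its sum solves the homogeneous equation and vanishes for $t\le\tau/2$. For $t>3\tau/4$ it is the Taylor series of $y^0$. Hence $y=y^0-\chi y^1$ and $f=-[\partial_x^2,\chi]y^1$ have the required properties.
\end{proof}

\subsection{The iterative scheme}
\begin{proof}[Proof of Proposition \ref{null}]
Start from the state $v_0$ of Lemma \ref{smooth}. Put $\tau_n=(n+1)^{-2}$ and $K_n=e^{C(n+1)^4}$. Suppose that $v_n$ is supported in $[-4,4]$ and that $K_na_n$ is small, where $a_n=\|v_n\|_{H^3}$. Let $(y,f)$ be given by Lemma \ref{linear} for $v_n$ and $\tau_n$. Let $u$ solve \eqref{Ham} on $[0,\tau_n]$ with the same datum and the same force.

The function $v_n'=u(\tau_n)-y(\tau_n)$ agrees with $u(\tau_n)$ on $J$. Equations \eqref{Ham} and \eqref{lin} differ by a term whose $L^2$ norm is $O(\|u\|_{H^3}^2)$. So \eqref{tame1} and Duhamel's formula give
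\begin{equation}\label{step1}
\sup_t\|u\|_{H^k}+\|v_n'\|_{H^k}\le C_kK_n\|v_n\|_{H^k}\quad(1\le k\le s),\qquad \|v_n'\|\le CK_n^2a_n^2.
\end{equation}
Now let $v_n'$ evolve with $f=0$ for a time $t\le\tau_n$, and multiply the result by $\chi$ to obtain $v_{n+1}$. By \eqref{kato} and Chebyshev's inequality with weights $2^{-k}$, one time $t$ can be chosen so that
\begin{equation}\label{step2}
\|v_{n+1}\|_{H^k}^2\le C_k\tau_n^{-1}\|v_n'\|_{H^{k-1}}\|v_n'\|_{H^k}\le C_k\tau_n^{-1}\|v_n'\|^{1/k}\|v_n'\|_{H^k}^{2-1/k}
\end{equation}
for all integers $3\le k\le s$.

Taking $k=3$ gives $a_{n+1}\le e^{C'(n+1)^4}a_n^{7/6}$. Since $\sum(n+1)^4(6/7)^n<\infty$, it follows that $a_n\le(C''a_0)^{(7/6)^n}$. If $\varepsilon_0$ is small, then $K_na_n$ stays small for all $n$. The construction thus continues indefinitely, with $|u|\le1/8$ on $J$.

For $k>3$, \eqref{step1} and \eqref{step2} first give $\|v_n\|_{H^k}\le e^{C_k(n+1)^5}\|v_0\|_{H^k}$. As $\|v_n'\|$ decays doubly exponentially, \eqref{step2} then shows that $\|v_n\|_{H^k}$ does too. The concatenated solution therefore tends to $0$ in $H^k(J)$ for every $k\le s$, after a time at most $2\sum\tau_n<4$. We extend it by $0$.
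\end{proof}

\section{Controllability to a large constant}\label{s5}
\subsection{Rescaling}
We return to \eqref{NLS} with $f=0$. Let $m=\deg g_1$ and $\hbar=1/\Lambda$, and write $u(t,x)=\sqrt R\,\psi(\Lambda t,x)$. In the rest of this section $t$ is the rescaled time. With $\sigma=|\psi|^2$, the equation becomes
\begin{equation}\label{resc}
\ii\hbar\psi_t+\hbar^2\psi_{xx}+V\psi=0,\qquad V=h'(\sigma)\,\partial_x^2h(\sigma)+g(\sigma),
\end{equation}
where
\[
h(\sigma)=\frac{g_1(R\sigma)}{\Lambda\sqrt R},\qquad g(\sigma)=\frac{g_2(R\sigma)}{\Lambda^2}.
\]
As $R\to\infty$, we have $\hbar\to0$, and $h\to\pm\sigma^m/(m\sqrt2)$ coefficientwise. By \eqref{deg}, one of the following holds.
\begin{itemize}
\item[(I)] $\deg g_2\le2m-2$. Then the coefficients of $g$ are $O(1/R)$.
\item[(II)] $m=\deg g_2=1$. Then $V=\mu\sigma_{xx}+\gamma\sigma$, with $\mu\to1/2$ and $\gamma$ bounded.
\end{itemize}

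Let
\[
M=\|\psi\|^2,\qquad \mathcal E=\|\hbar\psi_x\|^2+\tfrac12\|\partial_xh(\sigma)\|^2,\qquad G(\sigma)=\int_0^\sigma g.
\]
Both $M$ and $\mathcal E-\int G(\sigma)dx$ are conserved. For $R$ large we have $|h'(\sigma)|\ge c\sigma^{m-1}$ on $\sigma\ge1$. Integrating $\partial_x\sigma^{m+1/2}$ over $\{\sigma\ge1\}$ gives $\|\sigma\|_\infty^{2m+1}\le C(1+M\mathcal E)$. If $|g|$ denotes the largest modulus of a coefficient of $g$, it follows that
\begin{equation}\label{pot}
\int|G(\sigma)|\,dx\le C|g|\,M\,(1+M\mathcal E)^{\frac{2m}{2m+1}}.
\end{equation}
So $\mathcal E$ stays bounded. By Proposition \ref{global}, every $H^s(\R)$ solution of \eqref{resc} is global.

\subsection{Filling the interval}
\begin{proposition}\label{fill}
Let $v\in H^s(J)$ and $\varepsilon>0$. There is $t_1>0$ such that, for all large $R$, the state $R^{-1/2}v$ can be steered by \eqref{resc} in time $t_1$ to a state $\sqrt\sigma e^{\ii\phi/\hbar}$ with
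\[
\|\sigma-1\|_{H^1(J)}+\|\phi_x\|_{L^2(J)}\le\varepsilon.
\]
\end{proposition}

We extend $v$ to a function of $H^s(\R)$ supported in $[-4,4]$. We also fix $\varphi\in C_c^\infty((-2,2))$ with $0\le\varphi\le1$ and $\varphi=1$ on $[-1,1]$. Below, $L$ is a large parameter, and $R$ is chosen after $L$.

\begin{proof}[Proof in case {\rm(I)}]
We send a block of width comparable to $L$ across $J$, at speed $c=L^{-1/2}$. In the frame of the block, let $\tilde\psi$ solve \eqref{resc} with
\[
\tilde\psi(0,x)=\varphi(x/L)+R^{-1/2}e^{-\ii c(x-3L)/2\hbar}\,v(x-3L).
\]
By Galilean invariance,
\[
\psi(t,x)=e^{\ii(cx/2-c^2t/4)/\hbar}\,\tilde\psi(t,x+3L-ct)
\]
is also a solution, and $\psi(0)=R^{-1/2}v$ on $J$. Take $t_1=3L/c=3L^{3/2}$.

The two terms of $\tilde\psi(0)$ have disjoint supports. The mass and energy of the second tend to $0$ as $R\to\infty$. For $R$ large, the conservation laws and \eqref{pot} therefore show that $\tilde\psi$ satisfies, at all times,
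\begin{equation}\label{ME}
M\le CL,\qquad \mathcal E\le C/L,
\end{equation}
with $C$ independent of $L$.

Let $\tilde\sigma=|\tilde\psi|^2$. Choose $\zeta\ge0$ supported in $|x|\le L^{7/8}$, with $\int\zeta=1$ and $|\zeta'|\le CL^{-7/4}$. Then $\int\zeta\tilde\sigma(0)=1$, and
\[
\Big|\frac d{dt}\int\zeta\tilde\sigma\Big|=2\Big|\int\zeta'\,\hbar\Im\big(\bar{\tilde\psi}\tilde\psi_x\big)\Big|\le CL^{-7/4}\sqrt{M\mathcal E}\le CL^{-7/4}.
\]
Hence $|\tilde\sigma(t_1)-1|\le CL^{-1/4}$ at some point of $[-L^{7/8},L^{7/8}]$. By \eqref{ME}, the oscillation of $h(\tilde\sigma)$ on this interval is at most $CL^{7/16-1/2}=CL^{-1/16}$. Since $|h'|$ is bounded below on $[1/2,2]$, we get $|\tilde\sigma(t_1)-1|\le CL^{-1/16}$ on the whole interval, and in particular on $J$.

Thus $\psi(t_1)=\sqrt\sigma e^{\ii\phi/\hbar}$ on $J$, with $\sigma=\tilde\sigma(t_1)$. By \eqref{ME} again,
\[
\|\sigma_x\|_{L^2(J)}+\|\phi_x-c/2\|_{L^2(J)}\le CL^{-1/2}.
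\]
It suffices to take $L$ large.
\end{proof}

\begin{proof}[Proof in case {\rm(II)}]
The pressure is no longer negligible, so we use a rapidly expanding block. Fix a large $S$, then take $L\ge11$ large, and put $t_0=1/L$. Constants may depend on $S$ but not on $L$ or $R$. With $X=x+7$, define
\[
\varrho(t,x)=\frac St\,\varphi\Big(\frac X{Lt}\Big)^2,\qquad t_0\le t\le S.
\]
Then $\varrho_t+t^{-1}(X\varrho)_x=0$. Since $Lt\ge1$,
\begin{equation}\label{ref}
\|\varrho_x\|+\|\varrho_{xxx}\|\le Ct^{-3/2}L^{-1/2}.
\end{equation}
Let $\psi$ solve \eqref{resc} with
\[
\psi(t_0)=\sqrt{\varrho(t_0)}\,e^{\ii X^2/4\hbar t_0}+R^{-1/2}v.
\]
The first term is supported in $[-9,-5]$, so $\psi(t_0)=R^{-1/2}v$ on $J$. The function $X\psi$ remains in $L^2$, and the computations below are justified by truncating the weight $X$. Set
\[
Z=\hbar\psi_x-\frac{\ii X}{2t}\psi,\qquad \mathcal J=\Im(\bar\psi Z),\qquad \delta=\sigma-\varrho.
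\]
As $R\to\infty$, both $\|Z(t_0)\|$ and $\|\delta(t_0)\|_{H^1}$ tend to $0$.

The operator $t\hbar\partial_x-\ii X/2$ commutes with $\partial_t-\ii\hbar\partial_x^2$. Also $\delta_t+t^{-1}(X\delta)_x=-2\mathcal J_x$. Consequently
\begin{gather*}
\frac d{dt}\big(t^2\|Z\|^2\big)=2t^2\int\mathcal JV_x,\qquad \frac d{dt}\big(t\|\delta\|^2\big)=4t\int\mathcal J\delta_x,\\
\frac d{dt}\|\delta_x\|^2=-\frac3t\|\delta_x\|^2-4\int\mathcal J\delta_{xxx}.
\end{gather*}
In the derivative of $Y=t^2\big(\|Z\|^2+\frac\mu2\|\delta_x\|^2\big)$ the terms containing $\delta_{xxx}$ cancel, and
\[
Y'\le2t^2\int\mathcal J\,\big(\mu\varrho_{xxx}+\gamma\varrho_x+\gamma\delta_x\big).
\]

As long as $\|\delta\|_\infty\le1/t$, we have $\sigma\le C/t$, and so $\|\mathcal J\|\le Ct^{-3/2}\sqrt Y$. By \eqref{ref},
\[
Y'\le Ct^{-1}L^{-1/2}\sqrt Y+Ct^{-1/2}Y,\qquad \frac d{dt}\big(t\|\delta\|^2\big)\le Ct^{-3/2}Y.
\]
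For $R$ large, Gronwall's lemma gives
\[
Y\le CL^{-1}\log^2L,\qquad t\|\delta\|^2\le CL^{-1/2}\log^2L.
\]
Therefore $\|\delta\|_\infty^2\le\|\delta\|\|\delta_x\|\le Ct^{-3/2}L^{-3/4}\log^2L$. For $L$ large this is less than $1/(4t^2)$ on $[t_0,S]$, which closes the bootstrap.

At $t=S$ we have $\varrho=1$ on $J$, and both $\|\delta\|_{H^1}$ and $\|Z\|$ tend to $0$ as $L\to\infty$. Thus $\psi(S)=\sqrt\sigma e^{\ii\phi/\hbar}$ on $J$, with
\[
\phi_x=\frac{\mathcal J}\sigma+\frac X{2S}.
\]
Choosing first $S$ and then $L$ large proves the claim with $t_1=S-t_0$.
\end{proof}

\subsection{Reaching the constant}
\begin{proof}[Proof of Theorem \ref{const}]
Let $T_1=\Lambda T$. Where $\psi\ne0$, write
\[
\psi=\sqrt\sigma\,\exp\Big(\frac\ii\hbar\big(\phi+g(1)(t-T_1)\big)\Big).
\]
With $k(\sigma)=h'(\sigma)^2+\hbar^2/(2\sigma)$, equation \eqref{resc} is equivalent to
\[
\sigma_t+2(\sigma\phi_x)_x=0,\qquad \phi_t+\phi_x^2=k(\sigma)\sigma_{xx}+\tfrac12k'(\sigma)\sigma_x^2+g(\sigma)-g(1).
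\]
The choice of $\Lambda$ gives $k(1)=1/2$. In the unknown $z=\frac{\sigma-1}2+\ii\phi=a+\ii b$, this system is \eqref{Ham} with $f=0$ and
\[
\G=2k(1+2a)\,da^2+(1+2a)\,db^2,\qquad W(a)=\int_1^{1+2a}\big(g(1)-g(\sigma)\big)d\sigma.
\]
Using a fixed cutoff, modify $\G$ and $W$ for $|a|\ge1/8$ so that the equation is of type (T). On $[1/2,3/2]$, the functions $k$ and $g$ are bounded in every $C^j$, and $k$ is bounded below, uniformly for large $R$. So Proposition \ref{null} holds with a threshold $\varepsilon_0$ independent of $R$.

Apply Proposition \ref{fill} with $\varepsilon$ much smaller than $\varepsilon_0$. The phase $\phi$ is defined modulo $2\pi\hbar$, so we may choose it with $|\phi(t_1,0)|\le\pi\hbar$. For $R$ large we then have $\|z(t_1)\|_{H^1(J)}\le\varepsilon_0$ and $t_1+6\le T_1$.

Proposition \ref{null} steers $z(t_1)$ to $0$ in time $6$, and we keep $z=0$ until time $T_1$. Since $|z|\le1/8$ on $J$ throughout, the modification plays no role, and $z$ defines a solution of \eqref{resc} on $J$ with $\psi(T_1)=1$. In the original variables, $v$ has been steered to $\sqrt R$ in time $T$.
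\end{proof}

\section{Exact controllability}\label{s6}
\begin{proof}[Proof of Theorem \ref{main}]
After a translation we may assume $\pi\in\omega$, and we identify $\T\setminus\{\pi\}$ with $(-\pi,\pi)$. By Theorem \ref{const}, for a common large $R$ there are solutions $U_1$ and $U_2$ on $J$ which steer $u_{in}$ and $\overline{u_{end}}$ to $\sqrt R$ in time $T/2$. Define
\[
U(t)=\begin{cases}U_1(t),&0\le t\le T/2,\\ \overline{U_2(T-t)},&T/2\le t\le T.\end{cases}
\]
Then $U\in C([0,T];H^s(J))$ solves \eqref{NLS} with $f=0$ on $J$. By the equation, $U\in C^1([0,T];H^{s-2}(J))$, and $U$ is smooth when $s=\infty$.

Choose $\zeta\in C_c^\infty((-\pi,\pi))$ equal to $1$ near $\T\setminus\omega$, and set
\[
u=\zeta U+(1-\zeta)\Big(\big(1-\tfrac tT\big)u_{in}+\tfrac tT\,u_{end}\Big).
\]
Then $u\in C([0,T];H^s(\T))\cap C^1([0,T];H^{s-2}(\T))$, with $u(0)=u_{in}$ and $u(T)=u_{end}$. Define $f$ as the left-hand side of \eqref{NLS} evaluated at $u$. It belongs to $C([0,T];H^{s-2}(\T))$, and it vanishes near $\T\setminus\omega$, where $u=U$. Uniqueness follows from Proposition \ref{lwp}.
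\end{proof}

\end{document}
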